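\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dd}{d_{\frac12}}
\newcommand{\Lod}{L^2(\textstyle\bigwedge\nolimits^1_{od}\R)}
\newcommand{\Wh}{\dot W^{\frac12,2}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\osc}{osc}

\title[A direct construction of the fractional gauge]{A direct construction of the fractional Rivi\`ere gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Da Lio, Mazowiecka, and Schikorra: if a nonlocal potential $\Omega$ on the line is antisymmetric and small in $L^2$, then
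\[
 \div_{\frac12}(A\Omega-\dd A)=0
\]
has a solution $A\in L^\infty\cap\Wh(\R,GL(N))$. We solve a truncated equation and remove the truncation by estimating $AA^T$ with one explicit test function. The estimate reduces to Hardy's inequality on the half-line. No Coulomb gauge, div-curl lemma, or Lorentz space is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a one-form on a planar disk with values in the antisymmetric $N\times N$ matrices and with small $L^2$-norm. Rivi\`ere \cite{R07} found a bounded, invertible solution $A\in W^{1,2}$ of
\begin{equation}\label{eq:local}
 \div(\nabla A-A\Omega)=0,
\end{equation}
and used it to put the system $-\Delta u=\Omega\cdot\nabla u$ in divergence form. He first constructs a rotation-valued Coulomb gauge $P$, following Uhlenbeck \cite{U82}, and then obtains $A$ by perturbing $P$ with the help of Wente's inequality \cite{W69}. See \cite{S10} for a variational construction of $P$, and \cite{B26} for a recent version of the theory in higher dimensions.

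Antisymmetric potentials entered the nonlocal theory through the work of Da Lio and Rivi\`ere on half-harmonic maps \cite{DLR11}. We work in the framework of Mazowiecka and Schikorra \cite{MS18}. There a vector field on $\R$ is a function $F(x,y)$ of two variables, and $F\in\Lod$ means that
\[
 \|F\|^2\coloneqq\int_\R\int_\R|F(x,y)|^2\,\frac{\dif x\dif y}{|x-y|}<\infty .
\]
The gradient and the divergence of order $\frac12$ are
\[
 \dd u(x,y)\coloneqq\frac{u(x)-u(y)}{|x-y|^{1/2}},\qquad
 \div_{\frac12}F[\varphi]\coloneqq\int_\R\int_\R F\,\dd\varphi\,\frac{\dif x\dif y}{|x-y|},
 \quad\varphi\in C_c^\infty(\R).
\]
The space $\Wh(\R)$ consists of the measurable functions with finite Gagliardo seminorm $[u]\coloneqq\|\dd u\|$. A function multiplies a vector field in the first variable, so that $(A\Omega)(x,y)=A(x)\Omega(x,y)$. For a matrix $M$ we write $|M|$ for the Hilbert--Schmidt norm and $|M|_\op$ for the operator norm.

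Da Lio, Mazowiecka, and Schikorra proved the counterpart of Rivi\`ere's theorem in this setting \cite[Theorem 1.1]{DMS22}. The purpose of this note is to give an elementary proof of their result, in the following form.

\begin{theorem}\label{th:main}
Let $\Omega_{ij}=-\Omega_{ji}\in\Lod$ for $1\le i,j\le N$, and suppose that $\|\Omega\|<\frac13$. Then there is a map $A$ with $A,A^{-1}\in L^\infty\cap\Wh(\R,GL(N))$ and
\[
 \div_{\frac12}(A\Omega-\dd A)=0.
\]
It satisfies
\begin{equation}\label{eq:estimates}
 [A]\le2\|\Omega\|,\qquad |A|_\op\le1+\|\Omega\|\quad\text{a.e.},
\end{equation}
and
\begin{equation}\label{eq:gram}
 |AA^T-I|_\op\le6\|\Omega\|^2\quad\text{a.e.}
\end{equation}
\end{theorem}

The explicit constants, which do not depend on $N$, and the quadratic bound \eqref{eq:gram} are by-products of the argument. In \cite{DMS22} the gauge is applied to the system $\div_{\frac12}\dd u=\Omega\cdot\dd u$, where it yields a conservation law and a weak compactness theorem. We do not repeat these applications.

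The only earlier proof that we know is the one in \cite{DMS22}. It looks for $A$ as a perturbation $(I+\eps)P$ of the nonlocal Coulomb gauge of \cite{MS18}. A contraction argument produces $\eps$, and a second argument removes a leftover gradient. Both use the fractional Wente lemma of \cite{MS18}, which rests on a div-curl estimate in the Hardy space. The change of gauge also creates remainder terms. These are bounded in Lorentz spaces, by means of maximal functions and a characterization of Triebel--Lizorkin spaces by differences.

We do not change the gauge at all. The reason why this is possible can be seen from a formal computation for \eqref{eq:local}. If $\xi$ is a constant row vector and $v=\xi A$, then $\nabla v-v\Omega=\nabla^\perp b$ for some $b$. Antisymmetry gives $v\Omega v^T=0$, and hence
\[
 \tfrac12\Delta|v|^2=\sum_j\nabla v_j\cdot\nabla^\perp b_j .
\]
So $|\xi A|^2$ already solves an equation of Wente type, and one expects it to be almost constant. If it is close to $1$ for all unit vectors $\xi$, then $A$ is both bounded and invertible. Proposition~\ref{pr:osc} is the nonlocal form of this observation. The compensation behind it is contained in Lemma~\ref{la:test}, which we derive from Hardy's inequality. The proposition does not assume that $v$ is bounded, so the standard device of truncating the equation and applying Schauder's theorem finishes the proof.

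Two of the ideas have close precedents. In his study of $-\Delta v=\Omega v$, Rivi\`ere \cite[Section 2]{R11} writes his gauge as $QP$ with $P$ rotation-valued, and controls $Q$ through the functions $|\xi Q|^2$, which are subharmonic in that problem. Our test function is modeled on the classical proof of Wente's inequality \cite{W69,BC84}, in which a Jacobian is integrated against a logarithm and a radial function is subtracted from one of its factors.

\section{Preliminaries and standard tools}

Elements of $\R^N$ are row vectors. Functions and vector fields may be scalar, vector, or matrix valued, and $\langle\cdot,\cdot\rangle$ is the scalar product associated with the norm $\|\cdot\|$ of $\Lod$.

Let $v\in\Wh(\R)$. By Fubini's theorem, $\int_\R|v(x)-v(y)|^2|x-y|^{-2}\dif x$ is finite for some $y$, and therefore
\begin{equation}\label{eq:weight}
 \int_\R\frac{|v(x)|^2}{1+x^2}\dif x<\infty .
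\end{equation}
If $v_J$ is the mean of $v$ over a bounded interval $J$, we have Poincar\'e's inequality
\begin{equation}\label{eq:poincare}
 \int_J|v-v_J|^2=\frac1{2|J|}\int_J\int_J|v(x)-v(y)|^2\dif x\dif y
 \le\frac{|J|}2\int_J\int_J\frac{|v(x)-v(y)|^2}{|x-y|^2}\dif x\dif y .
\end{equation}

We quote two classical results. Hardy's inequality \cite[Theorem 327]{HLP} says that
\begin{equation}\label{eq:hardy}
 \int_\rho^\infty\frac{|h(t)|^2}{(t-\rho)^2}\dif t\le4\int_\rho^\infty|h'(t)|^2\dif t
\end{equation}
if $h$ is locally absolutely continuous on $[\rho,\infty)$ and $h(\rho)=0$. Schauder's theorem \cite[Corollary 11.2]{GT} says that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.

The next two lemmas are routine, and their short proofs are in the appendices. The first describes the orthogonal projection onto gradients.

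\begin{lemma}\label{la:hodge}
The space $H\coloneqq\{v\in\Wh(\R):\int_0^1v=0\}$ with the norm $[\,\cdot\,]$ is a Hilbert space, and it embeds compactly into $L^2(J)$ for each bounded interval $J$. There is a linear map $S\colon\Lod\to H$ such that $[SV]\le\|V\|$ and
\[
 \langle V-\dd SV,\dd\psi\rangle=0\qquad\text{for all }\psi\in\Wh(\R).
\]
\end{lemma}

The second expresses the fact that the logarithm is, up to a factor, the fundamental solution of $(-\Delta)^{\frac12}$. We denote the Poisson kernel by $p_t(x)\coloneqq\frac1\pi\frac t{x^2+t^2}$.

\begin{lemma}\label{la:poisson}
Let $0<\eps<R$ and $g(x)\coloneqq\frac12\log\frac{x^2+R^2}{x^2+\eps^2}$. Then $|xg'(x)|\le1$. For every $v\in\Wh(\R,\R^N)$ we have $v\,\dd g\in\Lod$ and
\[
 \langle\dd v,v\,\dd g\rangle=\pi^2\int_\R|v|^2\,(p_\eps-p_R)\dif x .
\]
\end{lemma}

\section{Proof of Theorem~\ref{th:main}}

The main step is the following bound on the essential oscillation of $|v|^2$.

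\begin{proposition}\label{pr:osc}
Let $v\in\Wh(\R,\R^N)$, and let $V\in\Lod$ take values in $\R^N$. Suppose that
\begin{equation}\label{eq:weak}
 \langle V-\dd v,\dd\psi\rangle=0\qquad\text{for all }\psi\in\Wh(\R,\R^N),
\end{equation}
and that
\begin{equation}\label{eq:perp}
 V(x,y)\perp v(x)\qquad\text{for a.e. }(x,y).
\end{equation}
Then $v$ is bounded and $\osc_\R|v|^2\le\|V\|^2$.
\end{proposition}

We would like to use $v\,\dd g$ in place of $\dd\psi$ in \eqref{eq:weak}, because $V$ would then drop out. This field is not a gradient. However, its distance to the gradients is bounded independently of $\eps$ and $R$.

\begin{lemma}\label{la:test}
Let $v\in\Wh(\R,\R^N)$, and let $g\in C^1(\R)$ be even with $|tg'(t)|\le1$. Then
\[
 \psi(x)\coloneqq\int_0^{|x|}v(t)g'(t)\dif t
 \qquad\text{satisfies}\qquad
 \|v\,\dd g-\dd\psi\|\le6[v].
\]
\end{lemma}

\begin{proof}
Fix $x\ne0$, put $\rho\coloneqq|x|$, and let
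\[
 h(t)\coloneqq\int_\rho^t\big(v(s)-v(x)\big)g'(s)\dif s,\qquad t\ge0.
\]
Since $g$ is even,
\[
 v(x)\big(g(x)-g(y)\big)-\big(\psi(x)-\psi(y)\big)=h(|y|).
\]
Apply \eqref{eq:hardy} to $t\mapsto h(\rho^2/t)$. The substitution $t\mapsto\rho^2/t$ preserves the measure $(t-\rho)^{-2}\dif t$, so we get
\[
 \int_0^\rho\frac{|h(t)|^2}{(t-\rho)^2}\dif t\le4\int_0^\rho\frac{t^2}{\rho^2}|h'(t)|^2\dif t .
\]
We add to this \eqref{eq:hardy} for $h$ itself. As $|th'(t)|\le|v(t)-v(x)|$ and $|t-x|\le2\max\{t,\rho\}$, we find
\[
 \int_0^\infty\frac{|h(t)|^2}{(t-\rho)^2}\dif t
 \le4\int_0^\infty\frac{|th'(t)|^2}{\max\{t,\rho\}^2}\dif t
 \le16\int_\R\frac{|v(t)-v(x)|^2}{|t-x|^2}\dif t .
\]
Finally $|x-y|\ge\big||y|-\rho\big|$, and so
\[
 \int_\R\big|(v\,\dd g-\dd\psi)(x,y)\big|^2\frac{\dif y}{|x-y|}
 =\int_\R\frac{|h(|y|)|^2}{|x-y|^2}\dif y
 \le32\int_\R\frac{|v(t)-v(x)|^2}{|t-x|^2}\dif t .
\]
Integration in $x$ gives the claim, since $32\le6^2$.
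\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:osc}]
Put $F\coloneqq\dd v-V$ and $K\coloneqq\frac12\|V\|^2$. Taking $\psi=v$ in \eqref{eq:weak} gives $\|F\|^2+[v]^2=\|V\|^2$, hence $\|F\|\,[v]\le K$.

Let $U(a,t)\coloneqq(p_t*|v|^2)(a)$, which is finite by \eqref{eq:weight}. Take $g$ from Lemma~\ref{la:poisson} and $\psi$ from Lemma~\ref{la:test}. By these lemmas $v\,\dd g$ and $v\,\dd g-\dd\psi$ both lie in $\Lod$, so $\psi$ is admissible in \eqref{eq:weak}. Using Lemma~\ref{la:poisson}, then \eqref{eq:perp}, and then \eqref{eq:weak}, we obtain
\[
 \pi^2\big(U(0,\eps)-U(0,R)\big)
 =\langle\dd v,v\,\dd g\rangle
 =\langle F,v\,\dd g\rangle
 =\langle F,v\,\dd g-\dd\psi\rangle .
\]
By Lemma~\ref{la:test}, the last term has modulus at most $6\|F\|\,[v]\le\pi^2K$. The hypotheses are invariant under translations, so
\begin{equation}\label{eq:vertical}
 |U(a,\eps)-U(a,R)|\le K\qquad\text{for all }a\in\R\text{ and }0<\eps<R.
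\end{equation}

To compare two points $a,b\in\R$, note that
\[
 \frac{p_R(a-x)}{p_R(b-x)}=\frac{|b-x+iR|^2}{|a-x+iR|^2}\le\Big(1+\frac{|a-b|}R\Big)^2 .
\]
As $|v|^2\ge0$, this and two applications of \eqref{eq:vertical} give
\[
 U(a,\eps)\le K+U(a,R)\le K+\Big(1+\frac{|a-b|}R\Big)^2\big(U(b,\eps)+K\big).
\]
Letting $R\to\infty$, we get $U(a,\eps)\le U(b,\eps)+2K$. Since $p_\eps$ is an approximate identity and \eqref{eq:weight} holds, $U(\cdot,\eps)\to|v|^2$ in $L^1_{loc}$, and thus a.e.\ along a sequence $\eps\to0$. Therefore $|v(a)|^2\le|v(b)|^2+2K$ for all $a,b$ outside a null set.
\end{proof}

Next we solve a truncated equation. For a matrix $M$ let
\[
 \tau(M)\coloneqq\frac{2M}{\max\{2,|M|_\op\}} .
\]
The map $\tau$ is continuous, $\tau(M)$ is a scalar multiple of $M$ with $|\tau(M)|_\op\le2$, and $\tau(M)=M$ if $|M|_\op\le2$.

\begin{lemma}\label{la:truncated}
For every matrix valued $\Omega\in\Lod$ there is $A\in\Wh(\R,\R^{N\times N})$ with $\int_0^1A=I$, $[A]\le2\|\Omega\|$, and
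\begin{equation}\label{eq:truncated}
 \langle\tau(A)\Omega-\dd A,\dd\Psi\rangle=0\qquad\text{for all }\Psi\in\Wh(\R,\R^{N\times N}).
\end{equation}
\end{lemma}

\begin{proof}
Take $H$ and $S$ from Lemma~\ref{la:hodge}, for matrix valued functions, and set
\[
 T(B)\coloneqq S\big(\tau(I+B)\Omega\big).
\]
Then $T$ maps the ball $X\coloneqq\{B\in H:[B]\le2\|\Omega\|\}$ into itself. By Lemma~\ref{la:hodge}, every sequence $(B_k)$ in $X$ has a subsequence that converges in $L^2_{loc}$ and a.e.\ to some $B$, and $B\in X$ by Fatou's lemma. Along this subsequence $\tau(I+B_k)\Omega\to\tau(I+B)\Omega$ in $\Lod$ by dominated convergence, so $T(B_k)\to T(B)$ in $H$. Thus $T(X)$ is relatively compact. Applied to the subsequences of a convergent sequence, the same argument shows that $T$ is continuous. Schauder's theorem gives $B=T(B)$, and we take $A\coloneqq I+B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
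Let $A$ be given by Lemma~\ref{la:truncated}. For a unit vector $\xi\in\R^N$ put
\[
 v\coloneqq\xi A,\qquad V\coloneqq\xi\,\tau(A)\Omega .
\]
The choice $\Psi=\xi^T\psi$ in \eqref{eq:truncated} gives \eqref{eq:weak}. Moreover, $V(x,y)$ is a scalar multiple of $v(x)\Omega(x,y)$, which is orthogonal to $v(x)$ because $\Omega$ is antisymmetric. So Proposition~\ref{pr:osc} applies, and
\[
 \osc_\R|v|^2\le\|V\|^2\le4\|\Omega\|^2 .
\]
Since $\int_0^1v=\xi$, inequality \eqref{eq:poincare} gives
\[
 0\le\int_0^1|v|^2\dif x-1=\int_0^1|v-\xi|^2\dif x\le\tfrac12[v]^2\le2\|\Omega\|^2 .
\]
Together, the two bounds show that
\[
 |\xi(AA^T-I)\xi^T|=\big||v|^2-1\big|\le6\|\Omega\|^2\quad\text{a.e.}
\]
Let $\xi$ run through a countable dense subset of the unit sphere. As $AA^T-I$ is symmetric, we obtain \eqref{eq:gram}.

Now we use $\|\Omega\|<\frac13$. By \eqref{eq:gram}, almost everywhere
\[
 |A|_\op\le(1+6\|\Omega\|^2)^{\frac12}\le1+3\|\Omega\|^2\le1+\|\Omega\|<2 .
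\]
This completes \eqref{eq:estimates} and shows that $\tau(A)=A$. Hence \eqref{eq:truncated} gives $\div_{\frac12}(A\Omega-\dd A)=0$. Also by \eqref{eq:gram}, $AA^T\ge\frac13I$, so $A$ is invertible with $|A^{-1}|_\op\le\sqrt3$ a.e. Finally, the identity
\[
 A^{-1}(x)-A^{-1}(y)=A^{-1}(x)\big(A(y)-A(x)\big)A^{-1}(y)
\]
gives $[A^{-1}]\le3[A]$.
\end{proof}

\appendix

\section{The projection onto gradients}

\begin{proof}[Proof of Lemma~\ref{la:hodge}]
We may assume that $J\supset(0,1)$. For $v\in H$, Jensen's inequality gives
\[
 \int_J|v|^2\le\int_J\int_0^1|v(x)-v(y)|^2\dif y\dif x\le|J|^2[v]^2 .
\]
So $[\,\cdot\,]$ is a norm on $H$. A Cauchy sequence in $H$ converges in $L^2_{loc}$, and then in $H$ by Fatou's lemma.

Divide $J$ into intervals of equal length $\ell$ and sum \eqref{eq:poincare} over them. This shows that the unit ball of $H$, which is bounded in $L^2(J)$, lies within distance $\sqrt{\ell}$ of a finite-dimensional space of step functions. Since $\ell$ can be arbitrarily small, the ball is totally bounded in $L^2(J)$.

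Let $SV\in H$ be the Riesz representative of the functional $\psi\mapsto\langle V,\dd\psi\rangle$ on $H$, whose norm is at most $\|V\|$. The asserted identity holds for $\psi\in H$, and it is unchanged if a constant is added to $\psi$.
\end{proof}

\section{A Poisson kernel identity}

\begin{proof}[Proof of Lemma~\ref{la:poisson}]
We have $xg'(x)=\frac{x^2}{x^2+R^2}-\frac{x^2}{x^2+\eps^2}\in[-1,0]$. Moreover $g=\pi\int_\eps^Rp_t\dif t$ and $\widehat{p_t}(k)=e^{-t|k|}$, so $|k|\,\widehat g=\pi(\widehat{p_\eps}-\widehat{p_R})$. Since $\int_\R(1-\cos kz)z^{-2}\dif z=\pi|k|$, this means that
\begin{equation}\label{eq:halflap}
 \int_\R\frac{2g(x)-g(x+z)-g(x-z)}{2z^2}\dif z=\pi^2\big(p_\eps(x)-p_R(x)\big).
\end{equation}

It remains to justify an integration by parts, and for this purpose constants may depend on $\eps$ and $R$. We have $|g|+|g'|+|g''|\le Cp_1$. As $p_1*p_1=p_2\le2p_1$, for each $\delta>0$
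\begin{equation}\label{eq:far}
 \int_{|x-y|>\delta}\frac{|g(x)|+|g(y)|}{|x-y|^2}\dif y\le C_\delta\,p_1(x).
\end{equation}
Using this with $\delta=1$, and Taylor's formula for $|z|\le1$, we get
\begin{equation}\label{eq:dominate}
 \int_\R\frac{|g(x)-g(x+z)|^2+|2g(x)-g(x+z)-g(x-z)|}{z^2}\dif z\le Cp_1(x).
\end{equation}
By \eqref{eq:weight} it follows that $v\,\dd g\in\Lod$. Hence
\[
 \langle\dd v,v\,\dd g\rangle
 =\lim_{\delta\to0}\iint_{|x-y|>\delta}\big(|v(x)|^2-v(x)v(y)^T\big)\frac{g(x)-g(y)}{|x-y|^2}\dif x\dif y .
\]
For fixed $\delta$ both terms are absolutely integrable, by \eqref{eq:far}, \eqref{eq:weight}, and the inequality $2|v(x)||v(y)|\le|v(x)|^2+|v(y)|^2$. The term containing $v(x)v(y)^T$ changes sign when $x$ and $y$ are exchanged, so its integral is zero. The other term has integral
\[
 \int_\R|v(x)|^2\int_{|z|>\delta}\frac{2g(x)-g(x+z)-g(x-z)}{2z^2}\dif z\dif x .
\]
By \eqref{eq:dominate} and \eqref{eq:weight}, dominated convergence applies as $\delta\to0$, and \eqref{eq:halflap} gives the claim.
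\end{proof}

\begin{thebibliography}{99}

\bibitem{B26} C.~Bayer, \emph{Regularity and Rivi\`ere's $GL(m)$-gauge construction for elliptic systems with antisymmetric potentials in arbitrary dimensions}, preprint (2026), arXiv:2609.00826.

\bibitem{BC84} H.~Brezis and J.-M.~Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. \textbf{37} (1984), 149--187.

\bibitem{DMS22} F.~Da Lio, K.~Mazowiecka, and A.~Schikorra, \emph{A fractional version of Rivi\`ere's $GL(n)$-gauge}, Ann. Mat. Pura Appl. \textbf{201} (2022), 1817--1853; arXiv:2101.07151.

\bibitem{DLR11} F.~Da Lio and T.~Rivi\`ere, \emph{Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps}, Adv. Math. \textbf{227} (2011), 1300--1348.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

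\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{MS18} K.~Mazowiecka and A.~Schikorra, \emph{Fractional div-curl quantities and applications to nonlocal geometric equations}, J. Funct. Anal. \textbf{275} (2018), 1--44.

\bibitem{R07} T.~Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. \textbf{168} (2007), 1--22.

\bibitem{R11} T.~Rivi\`ere, \emph{Sub-criticality of Schr\"odinger systems with antisymmetric potentials}, J. Math. Pures Appl. \textbf{95} (2011), 260--276; arXiv:0911.0988.

\bibitem{S10} A.~Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 503--515.

\bibitem{U82} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

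\bibitem{W69} H.~C.~Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. \textbf{26} (1969), 318--344.

\end{thebibliography}

\end{document}
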